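\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}

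\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Adjunction for the Bondal--Orlov localization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bondal--Orlov localization conjecture for every complex variety with rational singularities which is locally a complete intersection in a variety of klt type. In all dimensions this covers rational complete intersections in toric and quotient varieties, rational degeneracy loci of the expected codimension, and all rational singularities of embedding codimension at most two. Such singularities need not be log canonical. The main step holds for arbitrary rational singularities: the derived category of a derived fiber of a resolution, taken modulo complexes without cohomology, does not change when the singularity is cut by a Cartier divisor with rational singularities.
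\end{abstract}

\maketitle

\section{Introduction}

One way to study coherent sheaves on a singular variety $X$ is to work on a resolution $\pi\colon Y\to X$ and then push the answer down. The natural setting for this method is that of rational singularities, defined by the condition $\mathbf{R}\pi_*\cO_Y=\cO_X$. Bondal and Orlov predicted that in this setting the bounded derived category of $X$ is obtained from that of $Y$ by discarding the complexes with zero direct image.

\begin{conjecture}[{\cite[Section 5]{BO02}, \cite[Conjecture 1.9]{Ef20}}]\label{conj}
If $X$ has rational singularities and $\pi\colon Y\to X$ is a resolution, then $\mathbf{R}\pi_*$ induces an equivalence
\[
\Db(Y)/\Ker(\mathbf{R}\pi_*)\longrightarrow\Db(X).
\]
\end{conjecture}

Mauri and Shinder \cite{MS23} showed by Hodge theory that the image of this functor generates $\Db(X)$ under cones and shifts. They deduced that the functor is an equivalence as soon as it is fully faithful.

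Full faithfulness has been proved in two kinds of situations. In the first, the fibers of $\pi$ are small: of dimension at most one \cite{BKS18}, or at most two, by Shen and Sun \cite{SS26}. In the second, the singularity has a well-behaved blow-up. This is the case for the cones and blow-ups treated by Efimov \cite{Ef20}, for quotient singularities \cite{PS21}, and for all singularities of klt type, by a recent theorem of Lank \cite{La26}. Recall that $V$ is of \emph{klt type} if $(V,\Delta)$ is klt for some effective $\QQ$-divisor $\Delta$.

Rational singularities which are not Gorenstein can be far from klt, and many of them arise by imposing equations on a klt variety. Our main result covers all singularities obtained in this way by a regular sequence.

\begin{theorem}\label{thm:main}
Let $X$ be a complex variety with rational singularities. Assume that, locally in the Zariski topology, $X$ is cut out by a regular sequence in a variety of klt type. Then Conjecture~\ref{conj} holds for every resolution of $X$.
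\end{theorem}

No genericity or homogeneity of the equations is required, and there is no condition on discrepancies or on the dimension of the fibers.

\begin{corollary}\label{cor:classes}
Conjecture~\ref{conj} holds for a complex variety $X$ with rational singularities in each of the following cases:
\begin{enumerate}
\item $X$ is a local complete intersection in a toric variety, or in a quotient of a smooth affine variety by a reductive group;
\item $X$ is a degeneracy locus of the expected codimension of a map of vector bundles on a smooth variety, or of a symmetric or skew-symmetric such map;
\item $\dim T_xX\le\dim X+2$ for all closed points $x\in X$.
\end{enumerate}
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement about arbitrary rational singularities. For a scheme point $x\in X$ let $Y_x=Y\times_X\Spec k(x)$ be the \emph{derived} fiber of a resolution, and let
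\[
\cQ(X,x)=\text{the idempotent completion of }\ \Db(Y_x)/\Ker(\RG).
\]
This category is independent of the resolution. We call it \emph{trivial} if $\RG\colon\cQ(X,x)\to\Db(k(x))$ is an equivalence. If it is trivial for all $x$, then Conjecture~\ref{conj} holds for $X$, see Proposition~\ref{prop:fibers}.

\begin{theorem}\label{thm:adjunction}
Let $X_0\subset X$ be a regular closed embedding of complex varieties with rational singularities. For every $x\in X_0$ there is an equivalence $\cQ(X_0,x)\simeq\cQ(X,x)$ commuting with $\RG$.
\end{theorem}

The difficulty is that resolutions do not restrict to subvarieties. Suppose that $X_0$ is a Cartier divisor. Its total transform $D\subset Y$ has the same derived fibers as $Y$, but it is usually reducible and non-reduced. The resolution of $X_0$ is a single component $Y_0$ of $D$, and a complex with zero direct image usually loses this property when restricted to $Y_0$.

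We therefore work with the orthogonal to the kernel among ind-coherent sheaves, and show that its objects extend uniquely from $Y_0$ to $D$. There are two steps. To pass from $Y_0$ to $D_\red$ we use a relative form of the Hodge-theoretic acyclicity of fibers on which \cite{MS23} is based, see Lemmas~\ref{lem:hodge} and~\ref{lem:reduced}. To pass from $D_\red$ to $D$ we raise the multiplicities one at a time. In a suitable order, all obstructions vanish by the Kawamata--Viehweg theorem and the rationality of $X_0$, see Lemmas~\ref{lem:chain} and~\ref{lem:thicken}.

To obtain Theorem~\ref{thm:main} we also need $\cQ(X,x)$ to be trivial at points of klt type. This refines Lank's theorem to derived fibers. We prove it in Section~\ref{sec:localizing} with the ideals used in \cite{La26}, by a variant of the filtration method of \cite{KL15,Ef20}. The same argument applies to \emph{conical} points, which are those that degenerate to a positively graded rational singularity (Definition~\ref{def:conical}). Since Theorem~\ref{thm:adjunction} can be read in both directions, we also get an inversion of adjunction, in the spirit of Elkik's theorem \cite{El78}.

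\begin{corollary}\label{cor:deformation}
Let $X$ be a complex variety with rational singularities which is locally of klt type away from a closed point $x$. Assume that some complete intersection $X_0\subset X$ through $x$ has rational singularities and is of klt type or conical at $x$. Then Conjecture~\ref{conj} holds for $X$.
\end{corollary}

We do not settle Conjecture~\ref{conj} for arbitrary rational singularities, and we do not know whether its validity for $X$ forces the categories $\cQ(X,x)$ to be trivial.

\subsection*{Notation and conventions}
Varieties are reduced and quasi-projective over $\CC$. Derived schemes are separated and almost of finite type over a field of characteristic zero; their structure sheaves may be unbounded. We write $\Db(Z)$ for the stable $\infty$-category of complexes with bounded coherent cohomology, and $\IndCoh(Z)$ for its ind-completion. From now on all functors and fiber products are derived, $R^0f_*$ is the ordinary direct image, and $\Hom$ denotes the mapping complex. We abbreviate simple normal crossing to snc.

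\section{Localizing morphisms and derived fibers}\label{sec:localizing}

We use the following facts about ind-coherent sheaves.
\begin{enumerate}
\item[(A)] \cite[Vol.~I, Chapter 4]{GR17} For a proper morphism $f$, the functor $f_*$ on $\IndCoh$ has a right adjoint $f^!$ which preserves colimits and is the usual twisted inverse image on bounded complexes. In a cartesian square of proper morphisms, direct images commute with $!$-pullbacks. If $f$ is surjective, then $f^!$ is conservative.
\item[(B)] \cite[Vol.~II, Chapter 8, Theorem A.1.2]{GR17} If $Z=Z_1\sqcup_{Z_{12}}Z_2$ is a pushout of derived schemes along closed embeddings, then $!$-pullback gives an equivalence
\[
\IndCoh(Z)\simeq\IndCoh(Z_1)\times_{\IndCoh(Z_{12})}\IndCoh(Z_2).
\]
\end{enumerate}
A square of closed embeddings is such a pushout when $\cO_Z=\cO_{Z_1}\times_{\cO_{Z_{12}}}\cO_{Z_2}$. This condition is preserved by any base change. Restriction to a closed subscheme will always mean $!$-pullback.

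We also record two formulas. If $f$ is proper and both $P$ and $f_*P$ are perfect, then
\begin{equation}\label{eq:duality}
f_*(P^\vee\otimes f^!\cG)\simeq(f_*P)^\vee\otimes\cG .
\end{equation}
If $j\colon Z\to Z'$ and $e\colon E\to Z'$ are closed embeddings and the fiber of $\cO_{Z'}\to j_*\cO_Z$ is $e_*L$ for a shifted line bundle $L$, then there is an exact triangle
\begin{equation}\label{eq:triangle}
j_*j^!\cG\to\cG\to e_*(L^\vee\otimes e^!\cG).
\end{equation}
For bounded coherent $\cG$ both follow from Grothendieck duality. They extend to ind-coherent $\cG$ because all the functors involved preserve colimits.

\begin{definition}
A proper morphism $f\colon Z\to S$ of derived schemes is \emph{cohomologically trivial} if $\cO_S\to f_*\cO_Z$ is an isomorphism. In this case let $\cK\subset\Db(Z)$ be the kernel of $f_*$, let $\cQ$ be the idempotent completion of $\Db(Z)/\cK$, and let $\cK^\perp$ be the right orthogonal of $\cK$ in $\IndCoh(Z)$. We call $f$ \emph{localizing} if $f_*\colon\cQ\to\Db(S)$ is fully faithful. An object $\cE\in\cK^\perp$ is \emph{residual} if $f_*\cE=0$ in $\IndCoh(S)$.
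\end{definition}

The subcategory $\cK^\perp$ is closed under limits and colimits. By \cite{Ne92} it is compactly generated, and the left adjoint $q$ of its inclusion identifies $\cQ$ with its compact objects. We have $f_*q\simeq f_*$. The functor $f_*$ is conservative on $\cQ$, because $A\oplus A[1]$ lies in $\Db(Z)/\cK$ for every $A\in\cQ$.

\begin{lemma}\label{lem:criterion}
Let $f\colon Z\to S$ be cohomologically trivial.
\begin{enumerate}
\item If $A\in\Db(Z)$ satisfies $\Hom(A,\cE)=0$ for all residual $\cE$, then $\Hom_\cQ(A,B)\simeq\Hom(f_*A,f_*B)$ for all $B\in\cQ$.
\item The following are equivalent: $f$ is localizing; all residual objects are zero; $\cK^\perp$ is the essential image of the fully faithful functor $f^!$.
\item If $f$ has finite Tor-dimension, then $\Db(Z)/\cK\simeq\Db(S)$, so $f$ is localizing.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:duality} with $P=\cO_Z$ shows that $f^!$ is fully faithful. Its image lies in $\cK^\perp$ by adjunction. Hence for $\cE\in\cK^\perp$ the fiber of $\cE\to f^!f_*\cE$ is residual. Taking $\cE=B$ gives (1). It also follows that the last two conditions of (2) are equivalent, and by (1) they imply the first. Conversely, if $f$ is localizing, then $f_*\colon\cK^\perp\to\IndCoh(S)$ is the ind-extension of a fully faithful functor, so it kills no nonzero object. In (3), the functor $f^*$ preserves bounded complexes and is a fully faithful left adjoint of $f_*$.
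\end{proof}

Part (3) applies to a cohomologically trivial morphism from an ordinary scheme to a smooth variety, and to every base change of it. In particular it applies to $Y'_x\to Y_x$ when one resolution $Y'$ dominates another one $Y$. Thus $\cQ(X,x)$ does not depend on the resolution. It is trivial exactly when $Y_x\to\Spec k(x)$ is localizing.

The next result is a d\'evissage over the base; compare \cite[Section 2]{MS23} and \cite[Section 4]{La26}.

\begin{proposition}\label{prop:fibers}
Let $X$ have rational singularities. If $\cQ(X,x)$ is trivial for every $x\in X$, then Conjecture~\ref{conj} holds for every resolution $\pi\colon Y\to X$.
\end{proposition}

\begin{proof}
By \cite[Corollary 1.3]{MS23} it suffices to show that $\pi$ is localizing. We prove by Noetherian induction on closed subsets $T\subset X$ that objects of $\Db(Y)$ supported over $T$ have no morphisms to residual objects. The case $T=X$ then suffices by Lemma~\ref{lem:criterion}(1).

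Objects supported over $T$ are generated by sheaves on the reduced preimages of the irreducible components of $T$. So we may assume that $T$ is integral, with generic point $x$. We must show that the restriction $\cE_T$ of a residual object $\cE$ to $Y_T=Y\times_XT$ vanishes.

The category $\Db(Y_x)$ is the quotient of $\Db(Y_T)$ by the objects supported over proper closed subsets of $T$. By induction $\cE_T$ is right orthogonal to these objects. Hence its localization $\cE_x\in\IndCoh(Y_x)$ satisfies
\[
\Hom(G,\cE_T)=\Hom(G_x,\cE_x)\qquad\text{for all }G\in\Db(Y_T).
\]
By base change $\RG(\cE_x)=0$. If $\cE_x$ is residual for $Y_x\to\Spec k(x)$, then it vanishes by assumption, and so does $\cE_T$.

It remains to prove that $\Hom(G,\cE_T)=0$ whenever $\RG(G_x)=0$. Regard $G$ as an object of $\Db(Y)$. Then $N=\pi_*G$ is supported on a proper closed subset of $T$. Put $G'=\tau_{\ge-n}\pi^*N$ with $n\gg0$. The map $\pi_*\tau_{<-n}\pi^*N\to N$ vanishes for degree reasons, so $N$ is a direct summand of $\pi_*G'$. By induction Lemma~\ref{lem:criterion}(1) applies to $G'$. Therefore $G'$ has a summand $G''$ in $\cQ$ with $\pi_*G''=N$, and the identity of $N$ lifts to a morphism $G''\to G$ in $\cQ$. This is an isomorphism, since $\pi_*$ is conservative on $\cQ$. Thus $\Hom(G,\cE)$ is a summand of $\Hom(G',\cE)=0$.
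\end{proof}

We now give a sufficient condition for triviality.

\begin{lemma}\label{lem:filtration}
Let $(R,\fm,K)$ be the local ring of $X$ at $x$, and let $Y\to\Spec R$ be the base change of a resolution. Suppose that $F$ is an effective $\QQ$-divisor on $Y$ with $-F$ semiample, and that the ideals $\cJ_m=\cO_Y(-\lceil mF\rceil)$ satisfy
\[
H^0(Y,\cJ_1)=\fm,\qquad H^{>0}(Y,\cJ_m)=0\quad\text{for all }m\ge0 .
\]
Then $\cQ(X,x)$ is trivial.
\end{lemma}

\begin{proof}
Set $\cJ_m=\cO_Y$ for $m\le0$. Consider the graded algebras $\cJ=\bigoplus_{m\in\ZZ}\cJ_mt^{-m}$ and $\cR=H^0(Y,\cJ)=\RG(Y,\cJ)$, where $\deg t=-1$. Both are Noetherian, the second because $-F$ is semiample. The ring $\cR/t\cR$ is nonnegatively graded with $K$ in degree zero. There is a surjection $\cR\to K[t]$ which kills $\fm$ and $\cR_{>0}$. A minimal graded free resolution of $K[t]$ over $\cR$ reduces modulo $t$ to the minimal resolution of $K$ over $\cR/t\cR$. So its $j$-th term is a finite sum $\bigoplus_k\cR(-d_{jk})$ with $d_{jk}\ge j$.

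Form the graded derived algebra $\cA=\cJ\otimes_\cR K[t]$. Its component $\cA_m$ is represented by a complex with $\bigoplus_k\cJ_{m-d_{jk}}$ in cohomological degree $-j$. In particular
\[
\cA_0=\cA[t^{-1}]_0=\cO_Y\otimes_RK=\cO_{Y_x}.
\]
For $m\ge1$ the $\cO_{Y_x}$-modules $G_m=\Cone(t^m\colon\cA_m\to\cA_0)$ form an inverse system with three properties.

First, $G_m\in\Db(Y_x)$, since its terms $\cO_Y/\cJ_{m-d_{jk}}$ vanish for $j\ge m$.

Second, $\RG(\cA)=K[t]$ is zero in positive degrees of the grading. Hence $\cO_{Y_x}\to G_m$ induces an isomorphism on $\RG$.

Third, for fixed $j$ we have $\mathcal H^{-j}(\cA_m)=0$ when $m\gg0$. Indeed, $\mathcal H^{-j}(\cA)$ is a finitely generated graded module over $\cJ/\cR_{>0}\cJ$. This algebra vanishes in degrees $\ge r$ if $rF$ is integral and $\cJ_r$ is globally generated.

By the third property, $\RG(B)=\varinjlim_m\Hom(G_m,B)$ for $B\in\Db(Y_x)$, and hence for all ind-coherent $B$. By the second, the transition maps of $(G_m)$ have cones in $\cK$. So a residual object $\cE$ satisfies $\Hom(G_m,\cE)=\RG(\cE)=0$ for all $m$. For any $B\in\Db(Y_x)$ the evaluation map factors through a map $\RG(B)\otimes_KG_m\to B$, whose cone lies in $\cK$. Hence $\Hom(B,\cE)=0$, and $\cE=0$.
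\end{proof}

\begin{definition}\label{def:conical}
A closed point $x\in X$ is \emph{conical} if $R=\cO_{X,x}$ has a multiplicative filtration by ideals $R=I_0\supset I_1=\fm\supset I_2\supset\cdots$ such that $\bigoplus I_m$ is a finitely generated $R$-algebra and $\bigoplus I_m/I_{m+1}$ has rational singularities.
\end{definition}

\begin{proposition}\label{prop:base}
Let $X$ have rational singularities. If $X$ is of klt type near $x$, or if $x$ is conical, then $\cQ(X,x)$ is trivial.
\end{proposition}

\begin{proof}
The claim is clear at regular points, so we assume that $x$ has codimension at least two. In both cases we verify the hypotheses of Lemma~\ref{lem:filtration}.

Let $(X,\Delta)$ be klt. We follow the extraction procedure of \cite[Lemma 1]{Xu14} and \cite{La26}, shrinking $X$ around $x$ when needed. Let $c$ be the log canonical threshold at $x$ of the ideal of $\overline{\{x\}}$, and let $S$ be a divisor computing it. The center of $S$ is $\overline{\{x\}}$. Take a rational number $c'$ slightly less than $c$, and let $H$ be $c'$ times the average of many general members of the ideal. Then $(X,\Delta+H)$ is klt, and $S$ has log discrepancy less than one.

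By \cite[Corollary 1.4.3]{BCHM10} there is a projective birational morphism $g\colon X'\to X$ with $X'$ $\QQ$-factorial and with $S$ as its only exceptional divisor. The crepant pullback of $(X,\Delta+H)$ is a klt pair on $X'$. So by \cite{BCHM10} we can run a $(-S)$-minimal model program over $X$ until $-S$ is semiample. The contracted curves are $S$-positive, so $S$ survives. Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM87} gives $R^{>0}g_*\cO(-mS)=0$ for $m\ge0$, and $R^0g_*\cO(-S)$ is the ideal of $\overline{\{x\}}$.

Let $h\colon Y\to X'$ be a log resolution of $(X',S)$, and put $F=h^*S$. Vanishing and the fact that $X'$ is klt give
\[
h_*\cO_Y(K_Y+\lceil mF\rceil)=\cO_{X'}(K_{X'}+mS).
\]
This sheaf is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. By duality $h_*\cO_Y(-\lceil mF\rceil)=\cO_{X'}(-mS)$, which proves the first case.

Now let $x$ be conical. Put $\cR=\bigoplus_{m\in\ZZ}I_mt^{-m}$, with $I_m=R$ for $m\le0$, and $A=\cR/t\cR$. Since $A$ and $\cR[t^{-1}]$ have rational singularities, so does $\cR$ \cite{El78}. Choose $r$ with $I_{rm}=I_r^m$ for all $m\ge0$. Take a log resolution $Y$ of $I_r$, and write $I_r\cO_Y=\cO_Y(-rF)$. The scheme
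\[
\widetilde Y=\Spec_Y\bigoplus_{m\in\ZZ}\cO_Y(-\lceil mF\rceil)t^{-m}
\]
is toroidal, and maps birationally to $U=\Spec\cR\setminus V(\cR_{>0})$. This map is proper: for $f\in I_r$, the locus in $\widetilde Y$ where $ft^{-r}$ is invertible is proper over $\Spec R[I_r/f][(ft^{-r})^{\pm1}]$. Hence $H^i(Y,\cO_Y(-\lceil mF\rceil))=H^i(U,\cO_U)_m$.

The local cohomology of $A$ along $A_{>0}$ vanishes in degrees $\ge0$ \cite{Fl81,Wa83}. So multiplication by $t$ identifies the components of degree $m+1$ and $m$ of the local cohomology of $\cR$ along $\cR_{>0}$, for all $m\ge0$. These components vanish for $m\gg0$ by Serre's theorem, hence for all $m\ge0$. Thus $\RG(Y,\cO_Y(-\lceil mF\rceil))=I_m$ for $m\ge0$, as required.
\end{proof}

\section{Adjunction for the Verdier quotient}

We start with the Hodge-theoretic input. When $\Gamma$ is a point, the next lemma is \cite[Lemma 2.5]{MS23} and goes back to Steenbrink \cite{St83}. The general case also follows from Park's description of the Du Bois complex of a pair \cite{Pa23}. We include a short proof.

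\begin{lemma}\label{lem:hodge}
Let $\sigma\colon M\to V$ be a resolution of a variety with rational singularities, and let $\Gamma\subset V$ be a smooth closed subvariety whose reduced preimage $W$ is an snc divisor. Then $b\colon W\to\Gamma$ is cohomologically trivial.
\end{lemma}

\begin{proof}
Let $\Phi$ be the reduced fiber over a closed point $z\in\Gamma$. It is connected and projective. The surjection from $H^i(\Phi,\CC)=(R^i\sigma_*\CC)_z$ to $\Gr_F^0H^i(\Phi,\CC)$ factors through $H^i(\Phi,\cO)$, hence through the analytic stalk $(R^i\sigma_*\cO_M)_z$. This stalk is zero for $i>0$. So the reduced cohomology of $\Phi$ coincides with the step $F^1$ of its Hodge filtration.

Let $C$ be the cone of $\QQ^H_\Gamma\to b_*\QQ^H_W$ in the derived category of mixed Hodge modules. The functor $\Gr^0_F\DR$ commutes with proper direct images, and sends $\QQ^H_W$ to $\cO_W$ because $W$ is Du Bois \cite{Sa90,Sa00}. So we must show that $\Gr_F^0\DR(C)=0$.

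The object $C$ is an iterated extension of shifts of objects $j_!\mathbb V$, where $\mathbb V$ is an admissible variation of mixed Hodge structure on a smooth stratum. By the first paragraph, $F^1\mathbb V=\mathbb V$. After resolving the closure of the stratum, we may assume that its boundary is an snc divisor. The filtered de Rham complex of $j_!\mathbb V$ is then the logarithmic de Rham complex of a Deligne extension $\overline{\mathbb V}$ \cite[3.11]{Sa90}. Its graded piece $\Gr^0_F$ has terms $\Omega^p(\log)\otimes\Gr_F^{-p}\overline{\mathbb V}$ with $p\ge0$, and all of them vanish.
\end{proof}

Until the proof of Theorem~\ref{thm:adjunction} we work in the following setting. The varieties $X_0\subset X$ are irreducible with rational singularities, $X_0$ is a Cartier divisor of positive dimension, and $x\in X_0$. We fix a log resolution $\pi\colon Y\to X$ of $(X,X_0)$ obtained by blowing up centers over a subset of codimension at least two. Write
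\[
D=\pi^*X_0=Y_0+\sum m_iE_i ,
\]
where the strict transform $Y_0$ is a resolution of $X_0$ and the $E_i$ are exceptional.

For a proper derived $X_0$-scheme $Z$ we put $Z_x=Z\times_{X_0}\Spec k(x)$, and denote by $\cK(Z)\subset\Db(Z_x)$ the kernel of $\RG$. Morphisms and line bundles keep their names after this base change. Since $D=Y\times_XX_0$, the derived fiber of $Y$ over $x\in X$ is $D_x$. Thus $\cQ(X,x)$ and $\cQ(X_0,x)$ are the categories of compact objects in $\cK(D)^\perp$ and $\cK(Y_0)^\perp$.

\begin{lemma}\label{lem:chain}
There is a chain of divisors $Y_0=Z_0<Z_1<\dots<Z_l=D$ which passes through $D_\red$ and in which each $Z_{k+1}-Z_k$ is one of the $E_i$. For each $E=E_i$ there are morphisms
\[
E\xleftarrow{\ \mu\ }E'\xrightarrow{\ h\ }C
\]
of smooth varieties proper over $X_0$, with the following property. Whenever $Z_{k+1}=Z_k+E$, some line bundle $L$ on $E'$ satisfies $\mu_*L\simeq\cO_E(-Z_k)$ and $h_*L=0$.
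\end{lemma}

\begin{proof}
By the choice of $\pi$ there is a $\QQ$-divisor $B$ with $-B$ ample over $X$, supported on the exceptional divisors and with positive coefficients on all of them. We make these coefficients very small and perturb them generally. For $0<\lambda\le1$ consider the divisors $\lceil\lambda D-B\rceil$. They increase from $Y_0$ through $D_\red$ to $D$. If $b_i$ is the coefficient of $E_i$ in $B$, then the multiplicity of $E_i$ jumps just after the values $\lambda=(n+b_i)/m_i$ with $0\le n<m_i$. These values are pairwise distinct, so we obtain the required chain.

Both $D\to X_0$ and $Y_0\to X_0$ are cohomologically trivial. Hence $\pi_*\cO_Y(-D)\to\pi_*\cO_Y(-Y_0)$ is an isomorphism, and by duality so is $\pi_*\omega_Y(Y_0)\to\pi_*\omega_Y(D)$. It follows that all the sheaves $R^0\pi_*\omega_Y(Z_k)$ coincide.

Consider a step from $Z=Z_k$ to $Z+E$, and let $\lambda$ be the corresponding value. Then $Z=\lambda D-B+\Delta$, where $\Delta$ has snc support, has coefficients in $[0,1)$, and does not contain $E$. As $D$ is pulled back from $X$, Kawamata--Viehweg vanishing gives $R^1\pi_*\omega_Y(Z)=0$. The sequence
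\[
0\to\omega_Y(Z)\to\omega_Y(Z+E)\to\omega_E(Z)\to0
\]
now shows that $R^0\pi_*\omega_E(Z)=0$.

Let $C$ be a resolution of $\pi(E)$. Let $\mu\colon E'\to E$ be a log resolution of the divisor cut on $E$ by the other components of $B+D$, chosen so that $E\dashrightarrow C$ lifts to a morphism $h$. These choices do not depend on $k$. Put
\[
L=\mu^*\cO_E(-Z)\otimes\cO_{E'}(\lfloor\mu^*\Delta|_E\rfloor).
\]
Since $(E,\Delta|_E)$ is klt, local vanishing gives $\mu_*(\omega_{E'}\otimes L^\vee)=\omega_E(Z)$. By duality $\mu_*L=\cO_E(-Z)$.

Over $C$, the bundle $L^\vee$ is numerically equivalent to the sum of the $h$-nef and $h$-big class $-\mu^*B|_E$ and the fractional part of $\mu^*\Delta|_E$. Therefore $R^{>0}h_*(\omega_{E'}\otimes L^\vee)=0$. The sheaf $R^0h_*(\omega_{E'}\otimes L^\vee)$ is torsion-free, and it agrees generically with $R^0\pi_*\omega_E(Z)=0$. So it vanishes too, and $h_*L=0$ by duality.
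\end{proof}

\begin{definition}
For $E=E_i$, an object $\cV\in\IndCoh(E_x)$ is \emph{basic} if $\mu^!\cV\simeq h^!\cG$ for some $\cG\in\IndCoh(C_x)$. For a member $Z$ of the chain, $\cT(Z)\subset\IndCoh(Z_x)$ is the full subcategory of objects whose restriction to every $E_i\subset Z$ is basic.
\end{definition}

\begin{lemma}\label{lem:thicken}
The restriction functor $\cT(D)\to\IndCoh(Y_{0,x})$ is fully faithful, and the restriction functor $\cT(D)\to\cT(D_\red)$ is an equivalence.
\end{lemma}

\begin{proof}
Consider a step $j\colon Z\to Z'=Z+E$ of the chain. Let $\cV,\cV'$ be basic objects on $E_x$, with $\mu^!\cV\simeq h^!\cG$ and $\mu^!\cV'\simeq h^!\cG'$. By \eqref{eq:duality} we have $\cV(Z)\simeq\mu_*(L^\vee\otimes\mu^!\cV)$ and $h_*(L^\vee\otimes h^!\cG)=0$. Hence
\begin{equation}\label{eq:vanishing}
\Hom(\cV(Z),\cV')=\Hom(L^\vee\otimes h^!\cG,h^!\cG')=0 .
\end{equation}
The ideal of $Z$ in $Z'$ is $\cO_E(-Z)$. So \eqref{eq:triangle} and \eqref{eq:vanishing} show that $j^!\colon\cT(Z')\to\cT(Z)$ is fully faithful. Composing all the steps gives the first claim.

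For the second claim it suffices to show that $j^!$ is essentially surjective when $E\subset Z$. Let $F=Z\times_YE$ be the derived intersection, with projections $d\colon F\to Z$ and $r\colon F\to E$. The fiber of $\cO_Y\to\cO_Z\times_{\cO_F}\cO_E$ is $\cO_Y(-Z)\otimes\cO_Y(-E)$. Thus $Z'=Z\sqcup_FE$, and we regard $F$ as an $X_0$-scheme through $Z'$.

The classical truncation of $F$ is a closed embedding $s\colon E\to F$ such that $rs=\mathrm{id}$ and $ds$ is the inclusion $e\colon E\to Z$. The fiber of $\cO_F\to s_*\cO_E$ is $s_*\cO_E(-Z)[1]$. By \eqref{eq:triangle} and \eqref{eq:vanishing} again, $s^!$ is fully faithful on those objects of $\IndCoh(F_x)$ whose restriction to $E_x$ is basic.

Given $\cE\in\cT(Z)$, the objects $d^!\cE$ and $r^!e^!\cE$ both restrict to the basic object $e^!\cE$. They are therefore isomorphic. By (B), the objects $\cE$ and $e^!\cE$ glue to an object on $Z'_x$ which extends $\cE$, and this object lies in $\cT(Z')$.
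\end{proof}

Next we show that an object orthogonal to the kernel can be evaluated on any smooth variety over $X_0$, as if it were defined on the base.

\begin{lemma}\label{lem:transfer}
Let $V$ be $D$ or $Y_0$, and let $\cE\in\cK(V)^\perp$. To every smooth connected variety $Z$ proper over $X_0$ one can attach an object $\cE_Z\in\IndCoh(Z_x)$, so that:
\begin{enumerate}
\item $\cE_{Z'}\simeq g^!\cE_Z$ for every $X_0$-morphism $g\colon Z'\to Z$;
\item $\cE_Z\simeq z^!\cE$ for every $X_0$-morphism $z\colon Z\to V$.
\end{enumerate}
In particular, each $\cE_{E_i}$ is basic, and $\cK(D)^\perp\subset\cT(D)$.
\end{lemma}

\begin{proof}
Let $N\to X_1$ denote $Y\to X$ if $V=D$, and $Y_0\to X_0$ if $V=Y_0$. Let $\Gamma\subset X_1\times Z$ be the graph of $Z\to X_1$. By a \emph{roof} for $Z$ we mean a resolution $M\to N\times Z$ in which the reduced preimage $W$ of $\Gamma$ is an snc divisor. The projections induce $X_0$-morphisms
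\[
V\xleftarrow{\ a\ }W\xrightarrow{\ b\ }Z .
\]
Lemma~\ref{lem:hodge}, applied to $M\to X_1\times Z$, shows that $b$ is cohomologically trivial. Hence $W_x\to Z_x$ is localizing by Lemma~\ref{lem:criterion}(3).

If $G\in\Db(W_x)$ and $b_*G=0$, then $a_*G\in\cK(V)$, so $\Hom(G,a^!\cE)=0$. By Lemma~\ref{lem:criterion}(2) there is an object $\cE_Z$, unique up to isomorphism, with
\begin{equation}\label{eq:roof}
a^!\cE\simeq b^!\cE_Z .
\end{equation}
Any two roofs are dominated by a third, so $\cE_Z$ does not depend on the roof.

For (1), choose a roof $M$ for $Z$ which is an isomorphism away from the preimage of $\Gamma$. Since $\dim X_1>0$, the image of $N\times Z'$ is not contained in this preimage. So there is a rational map $N\times Z'\dashrightarrow M$, and some roof for $Z'$ maps to $M$. Pulling \eqref{eq:roof} back to this roof proves (1).

For (2), choose a roof in which the reduced preimage $T\subset W$ of the graph of $z$ is also an snc divisor. The projection $t\colon T\to Z$ is cohomologically trivial, by Lemma~\ref{lem:hodge} applied to $M\to N\times Z$. On $T$ we have $a=zt$ and $b=t$. Thus $t^!z^!\cE\simeq t^!\cE_Z$, and $t^!$ is fully faithful.

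Finally, (1) gives $\mu^!\cE_E\simeq\cE_{E'}\simeq h^!\cE_C$ for $E=E_i$. When $V=D$, part (2) identifies $\cE_E$ with the restriction of $\cE$.
\end{proof}

The objects attached to the components of $D$ can be glued together.

\begin{lemma}\label{lem:reduced}
There is a functor $\Theta\colon\cK(Y_0)^\perp\to\IndCoh((D_\red)_x)$ preserving limits and colimits, such that $\Theta(\cE)$ lies in $\cT(D_\red)$ and restricts to $\cE$ on $Y_{0,x}$.
\end{lemma}

\begin{proof}
For a nonempty set $I$ of components of $D_\red$, let $D_I$ be their intersection. It is smooth. Let $\Gamma_I\subset X_0\times Y$ be the graph of $D_I\to X_0$. Choose a resolution $M\to Y_0\times Y$, an isomorphism away from the preimages of the $\Gamma_I$, such that the reduced preimages $W_I\subset M$ of the $\Gamma_I$ are divisors and their union $W$ is snc. We obtain $X_0$-morphisms
\[
Y_0\xleftarrow{\ a\ }W\xrightarrow{\ b\ }D_\red .
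\]
Each $b_I\colon W_I\to D_I$ is cohomologically trivial, by Lemma~\ref{lem:hodge} applied to $M\to X_0\times Y$.

Ordinary scheme-theoretic unions and intersections of the $W_I$ are reduced, since they are given locally by squarefree monomial ideals. In particular $W_I\cap W_J=W_{I\cup J}$. The same holds for the $D_I$. Repeated use of (B) gives
\[
\IndCoh(W_x)=\lim_I\IndCoh(W_{I,x}),\qquad
\IndCoh((D_\red)_x)=\lim_I\IndCoh(D_{I,x}).
\]
So $b^!$ is a limit of the fully faithful functors $b_I^!$. It is therefore fully faithful, and its image consists of the objects whose restriction to each $W_{I,x}$ lies in the image of $b_I^!$.

For $\cE\in\cK(Y_0)^\perp$ the object $a^!\cE$ has this property, by the argument which gave \eqref{eq:roof}. Hence $a^!\simeq b^!\Theta$ for a functor $\Theta$ on $\cK(Y_0)^\perp$. Both $a^!$ and $b^!$ preserve limits and colimits and $b^!$ is conservative, so $\Theta$ preserves them as well.

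Let $Z$ be a component of $D_\red$. As $\dim X_0>0$, there is a rational map $Y_0\times Z\dashrightarrow M$, so some roof for $Z$ maps to $M$. It follows that the restriction of $\Theta(\cE)$ to $Z_x$ is $\cE_Z$. By Lemma~\ref{lem:transfer} this object is basic for $Z=E_i$, and is isomorphic to $\cE$ for $Z=Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjunction}]
We may shrink $X$ around $x$. Write $X_0=V(t_1,\dots,t_c)$ for a regular sequence. By \cite{El78} the intermediate schemes $V(t_1,\dots,t_k)$ have rational singularities near $x$. So we may assume that $c=1$ and that $X$ and $X_0$ are irreducible. If $X_0$ is a point, both varieties are smooth at $x$ and there is nothing to prove. Otherwise we are in the setting fixed above.

Let $i\colon Y_0\to D$ be the inclusion. Since $i_*\cK(Y_0)\subset\cK(D)$, we have a functor
\[
i^!\colon\cK(D)^\perp\to\cK(Y_0)^\perp .
\]
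It is fully faithful by Lemmas~\ref{lem:thicken} and~\ref{lem:transfer}. We claim that it is essentially surjective.

Compose $\Theta$ with the inverse of the equivalence $\cT(D)\to\cT(D_\red)$. This gives a functor
\[
\widetilde\Theta\colon\cK(Y_0)^\perp\to\IndCoh(D_x)
\]
with values in $\cT(D)$ and with $i^!\widetilde\Theta(\cE)\simeq\cE$. We must show that $\widetilde\Theta(\cE)\in\cK(D)^\perp$.

Restriction from $D_x$ to $(D_\red)_x$ is conservative and preserves limits and colimits. Hence $\widetilde\Theta$ preserves limits and colimits. It therefore has a left adjoint $\Psi$, which preserves compact objects.

For a proper $X_0$-scheme $Z$ let $\omega_{Z_x}\in\cK(Z)^\perp$ be the $!$-pullback of $k(x)$. The objects $\omega_{D_x}$ and $\widetilde\Theta(\omega_{Y_{0,x}})$ lie in $\cT(D)$ and have isomorphic restrictions to $Y_{0,x}$. They are isomorphic by Lemma~\ref{lem:thicken}. So for $G\in\cK(D)$ we get
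\[
\RG(\Psi G)^\vee=\Hom(\Psi G,\omega_{Y_{0,x}})=\Hom(G,\omega_{D_x})=\RG(G)^\vee=0 .
\]
The object $\Psi G$ is compact, that is, it lies in $\cQ(X_0,x)$, where $\RG$ is conservative. Thus $\Psi G=0$, and $\Hom(G,\widetilde\Theta(\cE))=\Hom(\Psi G,\cE)=0$. This proves the claim.

So $i^!$ is an equivalence. Its inverse is its left adjoint, which is induced by $i_*$. On compact objects we obtain an equivalence $\cQ(X_0,x)\to\cQ(X,x)$ commuting with $\RG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $x\in X$, embed a neighborhood of $x$ regularly in a variety $V$ of klt type. Then $V$ has rational singularities \cite[Theorem 5.22]{KM98}, and $\cQ(V,x)$ is trivial by Proposition~\ref{prop:base}. So $\cQ(X,x)$ is trivial by Theorem~\ref{thm:adjunction}, and Proposition~\ref{prop:fibers} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Reductive quotients of smooth affine varieties, and in particular affine toric varieties, are of klt type \cite[Theorem 1]{BGLM24}. This gives (1).

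In (2), locally $X=\varphi^{-1}(C)$ for a morphism $\varphi\colon M\to\Aff^n$ from a smooth variety to a space of matrices, where $C$ is the variety of matrices of bounded rank. By classical invariant theory, $C$ is the quotient of a vector space by a general linear, orthogonal or symplectic group. So $M\times C$ is of klt type, hence Cohen--Macaulay. Inside it, $X$ is defined by the $n$ equations $\varphi(m)=c$ and has codimension $n$. These equations therefore form a regular sequence along $X$.

In (3), $X$ is locally a Cohen--Macaulay subscheme of codimension two in a smooth variety. By the Hilbert--Burch theorem it is locally defined by the maximal minors of an $r\times(r+1)$ matrix, so the argument for (2) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deformation}]
By Proposition~\ref{prop:base}, the categories $\cQ(X_0,x)$ and $\cQ(X,x')$ for $x'\ne x$ are trivial. Now apply Theorem~\ref{thm:adjunction} and Proposition~\ref{prop:fibers}.
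\end{proof}

\section{Examples and counterexamples}

The simplest case already shows how the rationality of $X_0$ enters the proof.

\begin{example}
Let $X_0\subset X=\Aff^n$, $n\ge3$, be the cone over a smooth hypersurface of degree $d$, and let $Y$ be the blow-up of the origin. Then $D=Y_0+dE$ with $E=\PP^{n-1}$. The line bundles $\cO_E(-Z_k)$ of Lemma~\ref{lem:chain} are $\cO(-d),\dots,\cO(-1)$. They all have zero cohomology exactly when $d<n$, that is, when $X_0$ has rational singularities. For $d\ge n$ the conclusion of the lemma fails.
\end{example}

The singularities in Corollary~\ref{cor:classes} need not be log canonical for any choice of boundary.

\begin{example}
Let $\mu_7$ act on $\Aff^6$ with weights $(0,1,2,3,4,5)$. Let $X$ be the Cartier divisor in the toric variety $\Aff^6/\mu_7$ defined by $f=x_0^7+\dots+x_5^7$. The action on $\{f=0\}$ is free away from the origin, so $X$ is a $\QQ$-Gorenstein Cohen--Macaulay fivefold with an isolated singularity.

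The top forms of degree $\le0$ on $\{f=0\}$ are the residues of $g\,dx_0\cdots dx_5/f$ with $\deg g\le1$. Their weights lie in $\{1,\dots,6\}$ modulo $7$, so none of them is invariant. Thus $X$ has rational singularities by the criterion of \cite{Fl81,Wa83}.

On the other hand, a hypersurface of multiplicity $7$ in $\Aff^6$ is not log canonical, so neither is $X$. In particular every resolution of $X$ contracts a divisor to the singular point. The theorems of \cite{La26,SS26} do not apply to $X$. Corollary~\ref{cor:classes}(1) applies to it, and also when $f$ is replaced by any other invariant polynomial whose zero locus in $\Aff^6/\mu_7$ has rational singularities.
\end{example}

\begin{example}
Let $X\subset\Aff^7$ be defined by the maximal minors of a $2\times3$ matrix of general quadratic forms. Away from the origin $X$ has generic determinantal singularities. The minimal resolution of its coordinate ring ends in degree $6<7$, so $X$ has rational singularities by the same criterion.

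Let $P\subset\PP^6$ be the projectivization of $X$. The row space of the matrix defines a morphism from the smooth locus of $P$ to $\PP^2$. The closure of a general fiber is a surface cut out by four quadrics, with canonical bundle $\cO(1)$. General hyperplane sections of these surfaces avoid the finitely many singular points of $P$, sweep out $P$, and have positive intersection with $K_P$. So no positive multiple of $-K_P$ is effective.

A log canonical pair $(X,\Delta)$ would give such a multiple, by adjunction to the exceptional divisor $P$ of the blow-up of the origin. Hence there is no such pair, although $X$ falls under Corollary~\ref{cor:classes}(3).
\end{example}

We chose homogeneous equations above to make rationality easy to check. In general, the singularities in Theorem~\ref{thm:main} satisfy neither hypothesis of Proposition~\ref{prop:base}. This can already be seen on surfaces, for which the conjecture itself is known by \cite{BKS18}.

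\begin{example}
Take two $D_4$-configurations of $(-2)$-curves, and join an end curve of each to a smooth rational curve of self-intersection $-d$, with $d\ge4$. The fundamental cycle has coefficient $1$ on the joining curve. On each $D_4$ it has coefficient $2$ on the attached end and on the center, and $1$ on the other two ends. Its square is $-d$ and its arithmetic genus is zero. A surface singularity with this resolution graph is therefore rational of multiplicity $d$, and it is determinantal by \cite{dJ98}.

The graph has two branch vertices. Klt surface singularities have at most one, and the same holds for conical ones. Indeed, in the conical case the scheme $U$ from the proof of Proposition~\ref{prop:base} is regular, and so is its divisor $\{t=0\}$. Its quotient by $\mathbb G_m$ is a partial resolution with one exceptional curve and with cyclic quotient singularities, which resolve to chains attached to that curve by an end.
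\end{example}

\end{document}
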